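\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\mez}{\frac12}
\newcommand{\rH}{\mathring{H}}
\newcommand{\rC}{\mathring{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}

\title[Large slow waves for Darcy flow: a variational proof]
{Large slowly traveling waves for Darcy flow:\\
a short variational proof of existence and stability}
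\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brownfield and Nguyen showed that a periodic pressure of any size, moving slowly along the surface of a Darcy fluid, carries an asymptotically stable traveling wave. We give a short proof of their existence and stability theorems, in every dimension and for finite or infinite depth. It uses the weak form of Laplace's equation on a fixed strip and textbook inequalities. No paradifferential calculus, commutator theorem for the Dirichlet--Neumann operator, or linearized evolution problem is needed. The stability theorem is obtained with one derivative less on the wave.
\end{abstract}

\maketitle

\section{Introduction}

Periodic traveling waves on an ideal fluid have been studied since Stokes \cite{Stokes}; the survey \cite{Survey} describes the resulting theory. A viscous fluid loses energy, so its traveling waves have to be driven, and their mathematical study is recent. It began with the small forced Navier--Stokes waves of Leoni and Tice \cite{LT}. For Darcy's law, Nguyen and Tice \cite{NT} constructed small waves and proved the stability of the periodic ones driven by a surface pressure. Nguyen \cite{Ncap} then reached large amplitudes by global continuation, in the presence of surface tension.

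Waves that are both large and stable were found by Brownfield and Nguyen \cite{BN}, who perturbed the steady surface created by a large pressure at rest. Their approach has since been adapted to the Stokes and Navier--Stokes equations \cite{BaN}. Large two-dimensional Darcy waves without surface tension have also been constructed by a nonperturbative method \cite{NS}. The aim of this paper is to reprove the two main theorems of \cite{BN} by a shorter and more elementary argument.

\subsection{Darcy flow under a moving surface pressure}
Let $d\ge1$ and $b\in(0,\infty]$. The fluid fills
\[
\Omega_\eta=\{(x,y)\in\T^d\times\R:\ -b<y<\eta(x)\}.
\]
When $b=\infty$ we read $1/b=0$ and omit all conditions at the bottom. After normalizing the physical constants, Darcy's law says that the velocity is $-\na q$, where $q$ is the pressure plus $y$. Incompressibility makes $q$ harmonic. The Dirichlet--Neumann operator is
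\[
G[\eta]g=(\p_yq-\na_x\eta\cdot\na_xq)\big|_{y=\eta},
\]
where
\begin{equation}\label{laplace}
\Delta q=0\ \text{ in }\Omega_\eta,\qquad q|_{y=\eta}=g,\qquad \p_yq|_{y=-b}=0,\qquad \na q\in L^2(\Omega_\eta).
\end{equation}
Suppose that the pressure $\phi(x-\gamma te_1)$ is applied to the surface. In the frame moving with it, the surface obeys
\begin{equation}\label{dyn}
\p_t\eta-\gamma\p_1\eta=-G[\eta](\eta+\phi);
\end{equation}
see \cite{NT,BN}. Traveling waves of speed $\gamma$ are the solutions of
\begin{equation}\label{tw}
\gamma\p_1\eta=G[\eta](\eta+\phi).
\end{equation}

\subsection{Main results}
Fix $\fd\in(0,1]$. It is a lower bound for the thickness of the fluid layer, and it imposes no condition when $b=\infty$. A ring over a function space denotes its mean-zero subspace.

\begin{theo}\label{thm:exist}
Let $k\ge1$ be an integer, $\alpha\in(0,1)$, and $\phi\in\rC^{k,\alpha}(\T^d)$ with $b-\phi\ge\fd$. There is $K>0$, depending only on $(d,b,\fd,k,\alpha)$ and a bound for $\|\phi\|_{C^{k,\alpha}}$, with the following property. If $0<\delta<\delta_0:=\fd/2$ and $|\gamma|<\varepsilon:=\delta/(2K)$, then \eqref{tw} has exactly one solution $\eta_\gamma\in\rC^{k,\alpha}(\T^d)$ with $\|\eta_\gamma+\phi\|_{C^{k,\alpha}}\le\delta$. Moreover $\eta_0=-\phi$, and
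\[
\|\eta_\gamma-\eta_{\gamma'}\|_{C^{k,\alpha}}\le2K|\gamma-\gamma'|\qquad\text{for }\gamma,\gamma'\in(-\varepsilon,\varepsilon).
\]
\end{theo}

Stability is measured in the spaces $X^s_T=C([0,T];\rH^s(\T^d))\cap L^2(0,T;H^{s+\mez}(\T^d))$.

\begin{theo}\label{thm:stab}
Let $s>1+\frac d2$ be an integer and $M>0$. There are $\omega,c_0,C_0>0$, depending only on $(d,b,\fd,s,M)$, with the following property. Let $\phi\in H^{s+\mez}(\T^d)$, and let $\eta_*$ be a traveling wave of any speed $\gamma\in\R$ such that
\[
\eta_*+b\ge\fd,\qquad\|\eta_*\|_{W^{s+1,\infty}}\le M,\qquad\|\eta_*+\phi\|_{H^{s+\mez}}<\omega .
\]
If $f_0\in\rH^s(\T^d)$ and $\|f_0\|_{H^s}<\omega$, then for every $T>0$ equation \eqref{dyn} has a unique solution $\eta=\eta_*+f$ with $f\in X^s_T$ and $f(0)=f_0$. It satisfies
\begin{equation}\label{decay}
\|f(t)\|_{H^s}\le C_0e^{-c_0t}\|f_0\|_{H^s}\quad(t\ge0),\qquad
\|f\|_{L^2(0,\infty;H^{s+\mez})}\le C_0\|f_0\|_{H^s}.
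\end{equation}
\end{theo}

Theorem \ref{thm:exist} is \cite[Theorem 1.1]{BN}. Theorem \ref{thm:stab} contains \cite[Theorems 1.2 and 5.1]{BN}, where $\eta_*\in W^{s+2,\infty}$ is required and the threshold also depends on $\|\phi\|_{H^s}$. To get a nonincreasing threshold as stated there, replace $\omega(M)$ by the minimum of $\omega(j)$ over the integers $1\le j\le\lceil M\rceil$. In finite depth the constants of \cite{BN} also depend on $\fd$, through the standing assumption of its Section 2. This is unavoidable, since the perturbed surface has to stay above the bottom.

\begin{coro}\label{coro}
Let $s>1+\frac d2$ be an integer, $\alpha\in(0,1)$, and $\phi\in\rC^{s+1,\alpha}(\T^d)$ with $b-\phi\ge\fd$. For all sufficiently small $|\gamma|$, the wave $\eta_\gamma$ is asymptotically stable in the sense of Theorem \ref{thm:stab}.
\end{coro}

Indeed, Theorem \ref{thm:exist} with $k=s+1$ gives $\eta_\gamma+b\ge\fd/2$, a uniform bound for $\eta_\gamma$ in $W^{s+1,\infty}$, and $\|\eta_\gamma+\phi\|_{H^{s+\mez}}\le C|\gamma|$.

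The stability proof in \cite{BN} treats $G[\eta]$ as an operator on the surface. It relies on Sobolev continuity and tame contraction estimates of paradifferential origin \cite{ABZ,NP}, on a coercivity theorem \cite{Ncoer}, and on a new estimate for $[\p^\beta,G[\eta]]$. The linearized problem is then solved by a fixed point and vanishing viscosity, and the nonlinear problem by a second fixed point.

We stay inside the fluid instead. On a fixed strip, we subtract the weak formulations for two surfaces and test with the difference of the two potentials. The change of geometry produces a single error term. It is small because it contains the gradient of a potential, which is small near $\eta=-\phi$ however large $\phi$ is. Horizontal derivatives are handled by the Leibniz rule, with a small weight on each derivative. The result is that the full nonlinear operator is dissipative in $H^s$ and monotone in $L^2$ (Proposition \ref{prop:main}). One Galerkin approximation then proves Theorem \ref{thm:stab}. For Theorem \ref{thm:exist} we write \eqref{tw} as $\eta=-\phi+\gamma G[\eta]^{-1}\p_1\eta$, where the factor $\gamma$ supplies the contraction.

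The individual devices are not new. The idea of perturbing $(\eta,\gamma)=(-\phi,0)$, with $\eta_*+\phi$ as the small parameter, belongs to \cite{BN}. Our weighted norm is a variant of the energy used there. The inversion of $G[\eta]$ in H\"older spaces appears in \cite{Ncap}. Flattening by a smoothing extension goes back to Beale \cite{Beale}, and Lannes \cite{Lannes} uses it with horizontal differentiation to estimate $G[\eta]$. Cheng, Granero-Belinch\'on and Shkoller \cite{CGS} carried out energy estimates for the Muskat problem in such coordinates. Coercivity is deduced from a trace inequality in \cite{Ncoer}. Our contribution is to combine these devices in one nonlinear estimate, which replaces the operator theory above. No estimate from these papers is used.

Section \ref{sec:DN} sets up the weak formulation, and Section \ref{sec:exist} proves Theorem \ref{thm:exist}. The dissipation estimate is established in Section \ref{sec:diss} and applied to Theorem \ref{thm:stab} in Section \ref{sec:stab}.

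\begin{nota}
We take $\T^d=(\R/2\pi\mathbb Z)^d$ and $S=\T^d\times(-b,0)$, with coordinates $(x,z)$ and $\na=(\na_x,\p_z)$. The trace on $\{z=0\}$ is $\tr$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\T^d)$ pairing. Sobolev norms on $\T^d$ are defined by Fourier series. A function is \emph{band-limited} if it has finitely many Fourier modes in $x$. Constants may always depend on $d$ and $b$.
\end{nota}

\section{The Dirichlet--Neumann operator in weak form}\label{sec:DN}

\subsection{Classical results}
Let $V$ consist of the functions $\psi$ that are $H^1$ on bounded parts of $S$ and have $\na\psi\in L^2(S)$. Put
\[
V_D=\{\psi\in V:\tr\psi=0\},\qquad V_N=\{\psi\in V:\langle\tr\psi,1\rangle=0\}.
\]
Both are Hilbert spaces with norm $\|\na\psi\|_{L^2}$. The trace and Poincar\'e inequalities near $\{z=0\}$ give
\begin{equation}\label{trace}
\|\tr\psi\|_{H^{\mez}}\le C\|\na\psi\|_{L^2},\qquad\psi\in V_N.
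\end{equation}
The extension
\[
Eg(x,z)=(1+z/b)\sum_{\xi\in\mathbb Z^d}\widehat g(\xi)\,e^{i\xi\cdot x+|\xi|z}
\]
has trace $g$, vanishes at $z=-b$, and commutes with $\p_x$. For integers $s>1+\frac d2$,
\begin{equation}\label{ext}
\|\na Eg\|_{L^2}\le C\|g\|_{H^{\mez}},\qquad
\|\na Eg\|_{C^{0,1/4}}+\|g\|_{C^{1,1/4}}\le C\|g\|_{H^s}.
\end{equation}
The first bound is Plancherel's theorem. In the second, the left side is at most $C\sum(1+|\xi|)^{5/4}|\widehat g(\xi)|$, and $s-\frac54>\frac d2$.

We use Moser's inequalities on $\T^d$ \cite[Chapter 13, \S3]{Taylor}. For integers $m\ge0$,
\begin{equation}\label{moser}
\|uv\|_{H^m}\le C\big(\|u\|_{L^\infty}\|v\|_{H^m}+\|u\|_{H^m}\|v\|_{L^\infty}\big),\qquad
\|\Phi(u)\|_{H^m}\le C_\Phi\|u\|_{H^m}.
\end{equation}
In the second, $\Phi$ is smooth on $[-\mez,\mez]$, $\Phi(0)=0$ and $|u|\le\mez$.

We also use the local Schauder estimate for linear equations; see \cite{ADN} and \cite[Chapter 3]{Tro}.

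\begin{prop}\label{prop:schauder}
Let $k\ge1$, $\alpha\in(0,1)$ and $\kappa>0$. Let $U'\subset U$ be concentric balls, or concentric half-balls, of radii $\ell$ and $2\ell$. Let $A$ be a symmetric matrix field with
\begin{equation}\label{ell}
A\ge\kappa I,\qquad\|A\|_{C^{k-1,\alpha}}\le1/\kappa,
\end{equation}
and let $u\in H^1(U)$ solve $\di(A\na u+F)=0$ weakly. For half-balls, assume that on the flat boundary either $u=g$ or, weakly, $(A\na u+F)\cdot n=h$. Then
\[
\|\na u\|_{C^{k-1,\alpha}(U')}\le C(k,\alpha,\kappa,\ell)\big(\|\na u\|_{L^2(U)}+\|F\|_{C^{k-1,\alpha}(U)}+N\big),
\]
where $N$ is $0$, $\|g\|_{C^{k,\alpha}}$ or $\|h\|_{C^{k-1,\alpha}}$ in the three respective cases.
\end{prop}

\subsection{Passage to a fixed strip}
Call $\rho\in C^1(\overline S)$ a \emph{flattening} of $\eta$ if
\[
\na\rho\in L^\infty,\qquad\inf\p_z\rho>0,\qquad\rho(\cdot,0)=\eta,\qquad\rho(\cdot,-b)=-b.
\]
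The map $(x,z)\mapsto(x,\rho(x,z))$ then takes $S$ onto $\Omega_\eta$. It turns the Dirichlet form into $\int_SA[\rho]\na u\cdot\na\psi$, where
\begin{equation}\label{A}
A[\rho]=\begin{pmatrix}\p_z\rho\,I_d&-\na_x\rho\\-(\na_x\rho)^T&(1+|\na_x\rho|^2)/\p_z\rho\end{pmatrix}.
\end{equation}
This matrix is uniformly elliptic, with constants controlled by $\|\na\rho\|_{L^\infty}$ and $\inf\p_z\rho$.

Given a bounded, uniformly elliptic $A$ and $g\in H^{\mez}$, the Lax--Milgram theorem provides a unique $u\in Eg+V_D$ with
\[
\int_SA\na u\cdot\na\psi=0\quad\text{for all }\psi\in V_D,
\]
and $\|\na u\|_{L^2}\le C\|g\|_{H^{1/2}}$. We call $u$ the \emph{$A$-extension} of $g$. For $A=A[\rho]$ it is the solution of \eqref{laplace} in the new variables, and Green's formula reads
\begin{equation}\label{green}
\langle G[\eta]g,\tr\psi\rangle=\int_SA[\rho]\na u\cdot\na\psi\qquad\text{for all }\psi\in V.
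\end{equation}
The choice $\psi=1$ shows that $G[\eta]g$ has mean zero.

\begin{lemm}\label{lem:holder}
Let $A$ satisfy \eqref{ell} on $S$, and set $Y=L^2(S)\cap C^{k-1,\alpha}(\overline S)$. The following hold with $C=C(k,\alpha,\kappa)$.

{\rm(i)} The $A$-extension $u$ of $g\in C^{k,\alpha}$ satisfies $\|\na u\|_Y\le C\|g\|_{C^{k,\alpha}}$.

{\rm(ii)} For $F\in Y$ and $h\in\rC^{k-1,\alpha}$, there is a unique $w\in V_N$ with
\[
\int_S(A\na w+F)\cdot\na\psi=\langle h,\tr\psi\rangle\quad\text{for all }\psi\in V.
\]
It satisfies $\|\na w\|_Y+\|\tr w\|_{C^{k,\alpha}}\le C(\|F\|_Y+\|h\|_{C^{k-1,\alpha}})$.
\end{lemm}

\begin{proof}
In (ii) both sides vanish for constant $\psi$. So \eqref{trace} and Lax--Milgram in $V_N$ give existence, uniqueness and the $L^2$ bound. The $L^2$ bound in (i) was noted above. The H\"older bounds on the gradients follow from Proposition \ref{prop:schauder}, applied on balls and half-balls of fixed radii covering $\overline S$. Finally, $\tr w$ has mean zero, so it is controlled by its gradient.
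\end{proof}

\subsection{Horizontal derivatives}
For an integer $m\ge0$ and a weight $\lambda\in(0,1]$, define on $S$ and on $\T^d$, respectively,
\[
(P,Q)_m=\sum_{|\beta|\le m}\lambda^{2|\beta|}\int_S\p_x^\beta P\cdot\p_x^\beta Q,\qquad
\langle h,g\rangle_m=\sum_{|\beta|\le m}\lambda^{2|\beta|}\langle\p^\beta h,\p^\beta g\rangle .
\]
Write $|P|_m^2=(P,P)_m$. Once $\lambda$ is fixed, $|\cdot|_m$ is equivalent to the norm of $L^2_zH^m_x$. Let $\Lambda$ be the Fourier multiplier in $x$ with symbol $\sum_{|\beta|\le m}\lambda^{2|\beta|}\xi^{2\beta}\simeq(1+|\xi|^2)^m$. For band-limited $Q$ and $g$,
\begin{equation}\label{Lambda}
(P,Q)_m=\int_SP\cdot\Lambda Q,\qquad\langle h,g\rangle_m=\langle h,\Lambda g\rangle .
\end{equation}

\begin{lemm}\label{lem:weight}
Suppose that $A\ge\kappa I$ and $\|\p_x^\beta A\|_{L^\infty}\le1/\kappa$ for $|\beta|\le m$. There are $\lambda$ and $C$, depending only on $(m,\kappa)$, such that
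\begin{equation}\label{coer}
(AP,P)_m\ge\tfrac\kappa2|P|_m^2,\qquad|AP|_m\le C|P|_m,
\end{equation}
and such that the $A$-extension $u$ of any $g\in H^{m+\mez}$ satisfies $|\na u|_m\le C\|g\|_{H^{m+1/2}}$.
\end{lemm}

\begin{proof}
Each term in the Leibniz expansion of $\p_x^\beta(AP)-A\p_x^\beta P$ has fewer than $|\beta|$ derivatives on $P$. Hence
\[
\lambda^{|\beta|}\|\p_x^\beta(AP)-A\p_x^\beta P\|_{L^2}\le C\lambda|P|_m
\]
with $C$ independent of $\lambda$. This gives \eqref{coer} for small $\lambda$.

Now apply Lax--Milgram in $\{w\in V_D:|\na w|_m<\infty\}$. We obtain $\tilde u\in Eg+V_D$ with $(A\na\tilde u,\na\psi)_m=0$ for all $\psi$ in that space, and with
\[
|\na\tilde u|_m\le C|\na Eg|_m\le C\|g\|_{H^{m+1/2}}.
\]
The band-limited elements of $V_D$ are dense, and $\Lambda$ maps them onto themselves. By \eqref{Lambda}, $\tilde u$ is therefore the $A$-extension of $g$.
\end{proof}

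\begin{lemm}\label{lem:green}
Suppose that $h\in H^{-\mez}$, $|W|_m<\infty$, and $\langle h,\tr\psi\rangle=\int_SW\cdot\na\psi$ for all $\psi\in V$. Then $\|h\|_{H^{m-1/2}}\le C(m,\lambda)|W|_m$, and
\[
\langle h,\tr v\rangle_m=(W,\na v)_m\qquad\text{whenever }v\in V\text{ and }|\na v|_m<\infty.
\]
\end{lemm}

\begin{proof}
For band-limited $v$, take $\psi=\Lambda v$ and use \eqref{Lambda}. In particular, $v=Eg$ gives $|\langle h,\Lambda g\rangle|\le C|W|_m\|g\|_{H^{m+1/2}}$ for trigonometric polynomials $g$, which is the bound on $h$. The identity for general $v$ follows by truncating its Fourier series in $x$.
\end{proof}

\section{Construction of slowly traveling waves}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\mathcal B$ be the closed ball of center $-\phi$ and radius $\delta$ in $\rC^{k,\alpha}$. Each $\eta\in\mathcal B$ satisfies $\eta+b\ge\fd/2$, so it has the flattening $\rho=z+(1+z/b)\eta$. Write $A_\eta=A[\rho]$. Since $C^{k-1,\alpha}$ is an algebra, \eqref{A} shows that $A_\eta$ satisfies \eqref{ell} and that $\eta\mapsto A_\eta$ is Lipschitz from $\mathcal B$ to $C^{k-1,\alpha}(\overline S)$. The constants do not depend on $\delta$.

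By Lemma \ref{lem:holder}(ii), there is a unique $w_\eta\in V_N$ with
\[
\int_SA_\eta\na w_\eta\cdot\na\psi=\langle\p_1\eta,\tr\psi\rangle\qquad\text{for all }\psi\in V,
\]
and $\|\na w_\eta\|_Y\le C$. Set $\cT(\eta)=\tr w_\eta\in\rC^{k,\alpha}$. For $\eta,\eta'\in\mathcal B$, the difference $w_\eta-w_{\eta'}$ solves the problem of Lemma \ref{lem:holder}(ii) with
\[
A=A_\eta,\qquad F=(A_\eta-A_{\eta'})\na w_{\eta'},\qquad h=\p_1(\eta-\eta').
\]
Hence there is $K$, independent of $\delta$, such that
\begin{equation}\label{T}
\|\cT(\eta)\|_{C^{k,\alpha}}\le K,\qquad\|\cT(\eta)-\cT(\eta')\|_{C^{k,\alpha}}\le K\|\eta-\eta'\|_{C^{k,\alpha}}.
\end{equation}

By \eqref{green} and the uniqueness of $w_\eta$, a function $\eta\in\mathcal B$ solves \eqref{tw} exactly when the $A_\eta$-extension of $\eta+\phi$ equals $\gamma w_\eta$. Since $w_\eta$ is the $A_\eta$-extension of its own trace, this means
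\[
\eta=-\phi+\gamma\cT(\eta).
\]
If $|\gamma|<\delta/(2K)$, then by \eqref{T} the right side maps $\mathcal B$ into itself with Lipschitz constant at most $\mez$. It therefore has a unique fixed point $\eta_\gamma$, and $\eta_0=-\phi$. Subtracting the equations for two speeds gives
\[
\|\eta_\gamma-\eta_{\gamma'}\|_{C^{k,\alpha}}\le K|\gamma-\gamma'|+\tfrac12\|\eta_\gamma-\eta_{\gamma'}\|_{C^{k,\alpha}},
\]
which is the Lipschitz bound.
\end{proof}

\section{Dissipation near large traveling waves}\label{sec:diss}

Let $s>1+\frac d2$ be an integer, and assume $\eta_*+b\ge\fd$ and $\|\eta_*\|_{W^{s+1,\infty}}\le M$. Set
\[
\zeta=\eta_*+\phi,\qquad R(f)=G[\eta_*+f](\zeta+f)-G[\eta_*]\zeta,\qquad B_r=\{f\in\rH^s:\|f\|_{H^s}\le r\}.
\]
Note that $R(0)=0$ and that $R(f)$ has mean zero.

\begin{prop}\label{prop:main}
There are $r,\lambda,c,C>0$, depending only on $(d,b,\fd,s,M)$, such that the following holds if $\|\zeta\|_{H^{s+1/2}}\le r$. The map $R$ is defined on $B_r$, and
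\begin{align}
\langle R(f)-R(g),f-g\rangle_m&\ge c\|f-g\|_{H^{m+\mez}}^2,\label{mono}\\
\|R(f)-R(g)\|_{H^{m-\mez}}&\le C\|f-g\|_{H^{m+\mez}}\label{lip}
\end{align}
in each of these two cases:

{\rm(a)} $m=0$ and $f,g\in B_r$;

{\rm(b)} $m=s$, $g=0$, and $f\in B_r$ is a trigonometric polynomial.
\end{prop}

\begin{proof}
The radius $r\le1$ is chosen last, and no other constant depends on it.

\emph{Step 1: the potentials.}
Let $\rho_*=z+(1+z/b)\eta_*$ and $\rho_f=\rho_*+Ef$. Then $\na\rho_*$ is bounded in $W^{s,\infty}(S)$, and $\p_z\rho_*=1+\eta_*/b\ge c$. For small $r$ and $f\in B_r$, \eqref{ext} gives $|\p_zEf|\le\mez\p_z\rho_*$. Thus $\rho_f$ is a flattening of $\eta_*+f$, and in particular $\eta_*+f>-b$.

Let $A_f=A[\rho_f]$, and let $u_f$ be the $A_f$-extension of $\zeta+f$. For $f=0$ write $A_*$ and $u_*$. By \eqref{ext} and \eqref{A}, the matrices $A_f$ satisfy \eqref{ell} uniformly with $(k,\alpha)=(1,\frac14)$, and
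\begin{equation}\label{Adiff}
|A_f-A_g|\le C|\na E(f-g)|\quad\text{pointwise}.
\end{equation}
Fix $\lambda$ by applying Lemma \ref{lem:weight} to $A_*$ with $m=s$. Lemma \ref{lem:holder}(i), \eqref{ext} and Lemma \ref{lem:weight} give
\begin{equation}\label{small}
\|\na u_f\|_{L^\infty}\le C\|\zeta+f\|_{H^s}\le Cr,\qquad|\na u_*|_s\le C\|\zeta\|_{H^{s+\mez}}\le Cr.
\end{equation}
In case (b) we also have $|\na u_f|_s<\infty$. Indeed, Lemma \ref{lem:weight} applies to $A_f$ with a weight depending on $f$, and finiteness does not depend on the weight.

\emph{Step 2: the difference of two potentials.}
Put
\[
v=u_f-u_g,\qquad F=(A_f-A_g)\na u_f,\qquad W=A_g\na v+F.
\]
Subtracting the two identities \eqref{green} gives
\begin{equation}\label{id}
\langle R(f)-R(g),\tr\psi\rangle=\int_SW\cdot\na\psi\qquad\text{for all }\psi\in V.
\end{equation}
The trace of $v$ is $f-g$, which has mean zero. So \eqref{ext} and \eqref{trace}, applied to horizontal derivatives, yield
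\begin{equation}\label{tr2}
|\na E(f-g)|_m\le C\|f-g\|_{H^{m+\mez}}\le C|\na v|_m .
\end{equation}

\emph{Step 3: the error term.}
We claim that
\begin{equation}\label{F}
|F|_m\le Cr|\na v|_m .
\end{equation}
In case (a) this follows at once from \eqref{Adiff}, \eqref{small} and \eqref{tr2}.

In case (b), let $\sigma=\p_zEf/\p_z\rho_*$ and $\Phi(\sigma)=-\sigma/(1+\sigma)$. Then $|\sigma|\le\mez$ and $1/\p_z\rho_f=(1+\Phi(\sigma))/\p_z\rho_*$. Hence the entries of $A_f-A_*$ are polynomials without constant term in the bounded functions $\na Ef$ and $\Phi(\sigma)$, with coefficients bounded in $W^{s,\infty}$. Applying \eqref{moser} for each $z$ and integrating, we get
\[
|A_f-A_*|_s\le C|\na Ef|_s\le C|\na v|_s .
\]
Also $\|A_f-A_*\|_{L^\infty}\le C\|f\|_{H^s}$, by \eqref{Adiff} and \eqref{ext}. Since $u_f=u_*+v$, the product inequality in \eqref{moser} and \eqref{small} now give
\begin{align*}
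|F|_s&\le C|A_f-A_*|_s\|\na u_f\|_{L^\infty}+C\|A_f-A_*\|_{L^\infty}\big(|\na u_*|_s+|\na v|_s\big)\\
&\le Cr|\na v|_s+C\|f\|_{H^s}\big(r+|\na v|_s\big).
\end{align*}
Here $\|f\|_{H^s}$ is bounded both by $r$ and, through \eqref{tr2}, by $C|\na v|_s$. This proves \eqref{F}.

\emph{Step 4: absorption.}
The matrix $A_g$ satisfies \eqref{coer}: by ellipticity in case (a), and by the choice of $\lambda$ in case (b). Lemma \ref{lem:green}, \eqref{id} and \eqref{F} therefore give
\begin{gather*}
\langle R(f)-R(g),f-g\rangle_m=(A_g\na v+F,\na v)_m\ge(c-Cr)|\na v|_m^2,\\
\|R(f)-R(g)\|_{H^{m-\mez}}\le C|W|_m\le C|\na v|_m.
\end{gather*}
Fix $r$ so small that $c-Cr\ge c/2$. The first line and \eqref{tr2} prove \eqref{mono}. The two lines together give $|\na v|_m^2\le C|\na v|_m\|f-g\|_{H^{m+1/2}}$. So $|\na v|_m\le C\|f-g\|_{H^{m+1/2}}$, and the second line becomes \eqref{lip}.
\end{proof}

\section{Global solutions and exponential decay}\label{sec:stab}

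\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $r$ and $\lambda$ from Proposition \ref{prop:main}; we shall choose $\omega\le r/2$. Since $\eta_*$ solves \eqref{tw}, equation \eqref{dyn} for $\eta=\eta_*+f$ is
\begin{equation}\label{pert}
\p_tf=\gamma\p_1f-R(f),\qquad f(0)=f_0.
\end{equation}

\emph{Step 1: approximate solutions.}
Let $\Pi_n$ be the projection onto the frequencies $0<|\xi|\le n$. On its range, consider the ordinary differential equation
\begin{equation}\label{ode}
\p_tf_n=\gamma\p_1f_n-\Pi_nR(f_n),\qquad f_n(0)=\Pi_nf_0.
\end{equation}
By \eqref{lip} in case (a), the vector field is Lipschitz on $B_r$. So $f_n$ exists as long as it stays in the interior of $B_r$. Since $\langle\p_1f_n,f_n\rangle_s=0$, inequality \eqref{mono} in case (b) gives
\[
\frac12\frac d{dt}\langle f_n,f_n\rangle_s=-\langle R(f_n),f_n\rangle_s\le-c\|f_n\|_{H^{s+\mez}}^2 .
\]
The quantity $\langle f_n,f_n\rangle_s$ is comparable to $\|f_n\|_{H^s}^2$. Hence $f_n$ satisfies \eqref{decay} on its interval of existence, with $c_0>0$ and $C_0\ge1$ depending only on $(d,b,\fd,s,M)$. Set $\omega=r/(2C_0)$. Then $f_n$ remains in $B_{r/2}$, so it is global.

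\emph{Step 2: the limit.}
The ball $B_{r/2}$ is compact in $H^{\mez}$. By \eqref{ode} and \eqref{lip} in case (a), $\p_tf_n$ is bounded in $L^\infty_tH^{-\mez}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $f$ in $C([0,T];H^{\mez})$ for every $T$. The limit takes values in $B_{r/2}$ and inherits \eqref{decay} by lower semicontinuity. Case (a) of \eqref{lip} gives $R(f_n)\to R(f)$ in $C([0,T];H^{-\mez})$, so $f$ solves \eqref{pert}.

By \eqref{lip} in case (b), $\p_tf_n$ is bounded in $L^2_tH^{s-\mez}$. Thus $f\in L^2_tH^{s+\mez}$ and $\p_tf\in L^2_tH^{s-\mez}$. These two properties imply $f\in C([0,T];H^s)$ \cite[Chapter 1, Theorem 3.1]{LM}, so $f\in X^s_T$.

\emph{Step 3: uniqueness.}
Let $g\in X^s_T$ be another solution of \eqref{pert}, and let $[0,t_1]$ be the largest initial interval on which $f=g$. Suppose $t_1<T$. Since $g(t_1)\in B_{r/2}$, continuity keeps $g$ in $B_r$ on some interval $[t_1,t_2]$ with $t_2>t_1$. There $f-g\in C_tH^{\mez}\cap C^1_tH^{-\mez}$, and \eqref{mono} in case (a) gives
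\[
\frac12\frac d{dt}\|f-g\|_{L^2}^2=-\langle R(f)-R(g),f-g\rangle\le0 .
\]
So $f=g$ on $[t_1,t_2]$, which contradicts the choice of $t_1$.
\end{proof}

\end{document}
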